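# The Largest Synchronization Bandwidth Attainable by a Low-Frequency Drive

Claude

*Autonomous unpublished manuscript*

*Abstract*— A harmonically forced Van der Pol oscillator is considered, whose natural frequency is modulated with an arbitrary periodic waveform. The modulation splits the synchronization range of width $\sigma$ into a sequence of ranges. An exact bound on their total width is derived from the phase equation, for any waveform, depth and frequency $\Omega$ of the modulation. It is shown that the largest synchronized fraction of a frequency window of width $W\gg\sigma,\Omega$ is asymptotically $(2/\pi)\arccos\exp(-\pi^2\sigma^2/8W\Omega)$, and that a sawtooth modulation attains it. All distributions of the ranges that a slow modulation can produce are characterized by one integral inequality. The results are extended to the averaged amplitude-phase equations with an explicit error.

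## I. Introduction

A weak harmonic signal synchronizes an oscillator only in a narrow range, whose width $\sigma$ is proportional to the signal amplitude [1]. Nimets, Schuenemann and Vavriv [2] proposed to enlarge this range by modulating the natural frequency at a low frequency $\Omega$. The oscillator is then regarded as synchronized if its mean frequency $\omega$ satisfies

$$\omega=\omega_e+n\Omega, \tag{1}$$

where $\omega_e$ is the external frequency and $n$ is an integer. They found the ranges with $n=\pm1$, to first order in a harmonic modulation that is fast compared with the amplitude relaxation.

Much more is now known about harmonic modulation, partly because the same phase equation describes a Josephson junction. The ranges have widths of Bessel type [3], [4], and only integer $n$ occur [5]. Slow modulation has been studied theoretically [6]–[8] and experimentally [9]. The waveform of a weak injected signal has also been optimized for a single range [10], [11]. In spectral theory, the gaps of the associated linear problem have been estimated in norm [12], [13], and lower bounds on the measure of the spectrum are known for periodic Jacobi matrices [14]. None of these results determines how much of a given window can be synchronized.

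In this paper, we answer this question for all waveforms at once. For $W\gg\sigma,\Omega$, the largest synchronized fraction of a window of width $W$ is

$$\frac2\pi\arccos\exp\left(-\frac{\pi^2\sigma^2}{8W\Omega}\right), \tag{2}$$

with a relative error that vanishes uniformly in the ratio $\sigma/\Omega$. The main step is an exact inequality for the spectral bands of a periodic Dirac operator, which to our knowledge is new.

Section II introduces the model. The upper bound is proved in Section III, and Section IV shows that a linear sweep attains it. Section V describes all attainable distributions of the ranges, and Section VI concludes.

## II. Mathematical Model

We take the oscillator of [2] with a general modulation:

$$\ddot x+[\omega_0+u(t)]^2x=2\omega_0(\alpha-a_2x^2)\dot x+2\omega_0^2F_e\sin\omega_et. \tag{3}$$

Here $\alpha,a_2,F_e>0$, and $u$ is any bounded measurable real function of period $T=2\pi/\Omega$ and mean $\bar u$. Put $x=A_0r\cos(\omega_et+\varphi)$ with $A_0=2(\alpha/a_2)^{1/2}$. Averaging over the high-frequency period, as in [2], gives

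$$\dot r=\gamma r(1-r^2)-b\cos\varphi,\qquad \dot\varphi=\Delta+u(t)+\frac br\sin\varphi, \tag{4}$$

where $\gamma=\alpha\omega_0$, $b=\omega_0F_e/A_0$ and $\Delta=\omega_0-\omega_e$. (The modulation term is printed in [2] with an extra factor of 2, which is immaterial for arbitrary $u$.) Equations (4) are our starting point, and the error of this first averaging is not estimated. No secondary averaging is used.

Setting $r=1$ gives the phase equation

$$\dot\varphi=\Delta+u(t)+b\sin\varphi. \tag{5}$$

Without modulation, its synchronization bandwidth is $\sigma=2b$. The mean beat frequency $\rho(\Delta)=\lim\varphi(t)/t$ is continuous and nondecreasing, and (5) implies

$$|\rho(\Delta)-\Delta-\bar u|\le b. \tag{6}$$

The synchronization range $S_n$ is the closed interval, possibly a point, where $\rho=n\Omega$. We denote the union of all ranges by $S$, and call the open interval $B_j$ between $S_j$ and $S_{j+1}$ a beat interval. By (6), no range is wider than $\sigma$. Any gain must therefore come from the number of ranges.

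The amplitude variations are controlled by comparison. Let $b\le\gamma/4$. The first equation of (4) gives $\dot r>0$ for $1/2\le r\le1-b/\gamma$ and $\dot r<0$ for $r\ge1+b/\gamma$. Hence every solution with $r(0)\ge1/2$ enters the annulus $|r-1|\le b/\gamma$ and stays there. In this annulus,

$$|b/r-b|\le\delta=4b^2/(3\gamma).$$

The lower and upper limits of $\varphi/t$ thus lie between $\rho(\Delta-\delta)$ and $\rho(\Delta+\delta)$. For these solutions, the $n$th range of (4) contains $S_n$ shortened by $\delta$ at each end, and is contained in $S_n$ lengthened by $\delta$ at each end. By (6), the synchronized parts of a window of width $W$ for (4) and (5) differ in length by at most

$$2\delta\,[1+(W+2b+2\delta)/\Omega]. \tag{7}$$

We now work with (5). As is well known, it is the equation for $e^{i\varphi}=\psi_1/\psi_2$ in the linear system

$$\dot\psi=\frac12\begin{pmatrix}iw&-b\\-b&-iw\end{pmatrix}\psi,\qquad w=\Delta+u(t). \tag{8}$$

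The transfer matrix from time $t_1$ to time $t_2$ has the form

$$M(t_2,t_1)=\begin{pmatrix}p&q\\ \bar q&\bar p\end{pmatrix},\qquad |p|^2-|q|^2=1.$$

Let $D$ be half the trace of $M(T,0)$. The period map of (5) has a fixed point on the circle exactly when $|D|\ge1$. Thus $S=\{|D|\ge1\}$, and the $B_j$ are the components of $\{|D|<1\}$.

The results are expressed through

$$E=\frac{\pi^2b^2}{2\Omega},\qquad P(L)=\frac2\pi\arccos e^{-L}. \tag{9}$$

The function $P$ is increasing and concave, $P(0)=0$, and $P(L)\ge c\min(1,\sqrt L)$ for an absolute constant $c>0$.

## III. Limit on the Total Synchronization Bandwidth

We bound the lengths of the beat intervals from below. By shifting $\Delta$, we may assume $\bar u=0$. Put $\Phi(t)=\int_0^tu$, multiply $\psi_1$ and $\psi_2$ by $e^{-i\Phi/2}$ and $e^{i\Phi/2}$, and use the time $s=t/T$. This leaves $D$ unchanged and turns (8) into the Dirac (Zakharov–Shabat) system

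$$\frac{d\psi}{ds}=\begin{pmatrix}i\lambda&V\\ \bar V&-i\lambda\end{pmatrix}\psi,\qquad \lambda=\frac{\pi\Delta}{\Omega},\quad V=-\frac{\pi b}{\Omega}e^{-i\Phi}. \tag{10}$$

We use two published facts.

(a) *Comb representation* [15], [16], [12]. For every $V\in L^2(0,1)$, the function $D(\lambda)$ is real entire of exponential type 1, and $D=\cos k(\lambda)$. Here $k$ maps the upper half-plane conformally onto a comb, that is, the upper half-plane without the slits $[\pi n,\pi n+ih_n]$, where $h_n\ge0$ and $\sum h_n^2<\infty$. Every such sequence $h_n$ arises from some $V$.

The map $k$ is continuous up to the real axis. It takes band $j$, a component of $\{|D|<1\}$, onto $(\pi j,\pi j+\pi)$, and gap $n$ onto slit $n$. With $v=\operatorname{Im}k$ on the real axis,

$$k(\lambda)=\lambda+\frac1\pi\int\frac{v(\xi)\,d\xi}{\xi-\lambda},\qquad Q:=\frac1\pi\int v\,d\xi=\frac12\int_0^1|V|^2ds. \tag{11}$$

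(b) *Bernstein and Duffin–Schaeffer inequalities* [17, Ch. 11]. If a real entire function $D$ of exponential type at most 1 satisfies $|D|\le C$ on the real axis, then on that axis

$$D'^2+D^2\le C^2,\qquad |D''|\le C. \tag{12}$$

In our case $Q=E/\Omega$ for every waveform. On the bands, the period map is conjugate to a rotation by $2k$, so (11) gives $d\rho/d\Delta=k'\ge1$. In particular, $|B_j|\le\Omega$.

The following argument holds for any $V\in L^2(0,1)$. It varies the slits, as in Löwner's method, and always moves only the tallest ones, where (12) is effective.

Fix a set $\mathcal J$ of $N$ bands and a number $y\in(-1,1)$. For $0<H\le h^*=\max h_n$, cut the slits down to the heights $\min(h_n,H)$. Let $k_H$, $D_H$ and $Q_H$ belong to this comb. On the real axis, $|D_H|\le C=\cosh H$. The zeros of $D_H-y$ are real and simple, and band $j$ contains exactly one of them, $\lambda_j(y)$. Define

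$$G(H)=\frac1{2N}\sum_{j\in\mathcal J}\sum_\pm\ln|D_H'(\lambda_j(\pm y))|,\qquad R(H)=\frac12\ln\left(e^{2G(H)}+y^2\right).$$

The first inequality of (12) gives

$$R(H)\le\ln\cosh H. \tag{13}$$

Take $0<H'<H$ and put $C'=\cosh H'$. The function $g=k_{H'}^{-1}\circ k_H$ maps the upper half-plane into itself. Its boundary values are real outside the set $X$ where $\operatorname{Im}k_H>H'$. This set is bounded, since only finitely many slits are taller than $H'$. The Herglotz representation, together with the expansion of (11) at $i\infty$, yields

$$g(\lambda)=\lambda+\int_X\frac{d\mu(\xi)}{\xi-\lambda},\qquad \mu\ge0,\quad \mu(X)=Q_H-Q_{H'}.$$

We have $D_H=D_{H'}\circ g$, and $0\le\ln g'\le g'-1$ on the bands. Therefore

$$0\le N[G(H)-G(H')]\le\int_X\Theta\,d\mu,\qquad \Theta(\xi)=\frac12\sum_{j\in\mathcal J}\sum_\pm\frac1{(\xi-\lambda_j(\pm y))^2}, \tag{14}$$

where the $\lambda_j$ refer to $D_H$.

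To estimate $\Theta$, we differentiate the logarithm of the Hadamard product of $D_H-y$ twice:

$$\sum_{j\in\mathbb Z}\frac1{(\xi-\lambda_j(y))^2}=\frac{D_H'(\xi)^2}{(D_H(\xi)-y)^2}-\frac{D_H''(\xi)}{D_H(\xi)-y}.$$

On $X$ we have $C'<|D_H|\le C$. Applying (12) and averaging over $\pm y$, we obtain

$$\Theta(\xi)\le\frac{C^2-C'^2}{(1-|y|)^2}+\frac{CC'}{C'^2-y^2},\qquad \xi\in X. \tag{15}$$

The quantity $R$ is a convex increasing function of $G$. By (13), its derivative at $G(H)$ satisfies $1-y^2e^{-2R(H)}\le1-y^2/C^2$. Hence (14) gives

$$N[R(H)-R(H')]\le\left(1-\frac{y^2}{C^2}\right)\int_X\Theta\,d\mu. \tag{16}$$

The product of $1-y^2/C^2$ and the right side of (15) is continuous on $1\le C'\le C\le\cosh h^*$, and equals 1 when $C'=C$. The right side of (16) is thus at most $(1+o(1))(Q_H-Q_{H'})$, uniformly as $H-H'\to0$.

Sum (16) over the consecutive levels $h^*/l,\,2h^*/l,\dots,h^*$, use (13) at the lowest level, and let $l\to\infty$. This gives

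$$NR(h^*)\le Q\qquad\text{for every }y\in(-1,1). \tag{17}$$

The length of band $j$ of the original system is $\ell_j=\int_{-1}^1|D'(\lambda_j(y))|^{-1}dy$. Symmetrizing in $y$ and using the inequality of the arithmetic and geometric means, we find

$$\sum_{j\in\mathcal J}\ell_j\ge N\int_{-1}^1e^{-G(h^*)}dy\ge N\int_{-1}^1\frac{dy}{\sqrt{e^{2Q/N}-y^2}}=2N\arcsin e^{-Q/N}. \tag{18}$$

Since $|B_j|=\Omega\ell_j/\pi$, we have proved the following.

**Result 1.** *For every modulation and all $b,\Omega>0$, any $N$ beat intervals of (5) have total length at least*

$$N\Omega\left[1-P\!\left(\frac{E}{N\Omega}\right)\right]. \tag{19}$$

Only the norm of $V$ entered the proof. The bound therefore also holds if the forcing is amplitude-modulated with period $T$, with $b^2$ replaced by its mean.

Now let $I$ be a window of detunings of width $W$, and put $W_\pm=W\pm(2b+2\Omega)$. By (6), the increment of $\rho$ over $I$ is between $W-2b$ and $W+2b$. The set $\mathcal J$ of beat intervals meeting $I$ thus has at most $W_+/\Omega$ elements. Since $\rho$ is constant on each range and $\rho'\ge1$ on each beat interval,

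$$|S\cap I|\le2b+\int_{I\setminus S}(\rho'-1)\,d\Delta\le2b+\sum_{j\in\mathcal J}(\Omega-|B_j|).$$

Similarly, at least $W_-/\Omega$ beat intervals lie inside $I$. Both $WP(E/W)$ and $W[1-P(E/W)]$ increase with $W$, so (19) yields

$$|S\cap I|\le2b+W_+P(E/W_+),\qquad |I\setminus S|\ge W_-[1-P(E/W_-)], \tag{20}$$

the second bound holding when $W_->0$. These bounds contain no small parameter and no restriction on the modulation depth.

## IV. Synchronization Under a Linear Frequency Sweep

To show that the bound is sharp, we need three properties of (8). Put $\chi(t_2,t_1)=\ln\|M(t_2,t_1)\|$, so that $|p|=\cosh\chi$ and $|q|=\sinh\chi$. Multiplying a transfer matrix by another changes its $\chi$ by at most the $\chi$ of the added factor. Also, $\chi(t_2,t_1)\le b(t_2-t_1)/2$.

The first property concerns motion away from resonance. If $w$ is linear in time and $|w|\ge d>b$ on $[t_1,t_2]$, then

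$$\chi(t_2,t_1)\le\operatorname{artanh}(b/d). \tag{21}$$

Indeed, $z=\psi_1/\psi_2$ obeys $\dot z=iwz+b(z^2-1)/2$. This flow preserves the metric $|dz|/(1-|z|^2)$ of the unit disc, and $\chi$ is the distance from $0$ to its image. At each instant, the field is a rotation about a point $z_*$ of the imaginary axis at distance $d_*=\frac12\operatorname{artanh}(b/|w|)$ from $0$. The distance between $z$ and $z_*$ changes only through the motion of $z_*$, which is monotone along a radius. Hence

$$\chi\le d_*(t_1)+|d_*(t_2)-d_*(t_1)|+d_*(t_2)=2\max d_*,$$

which proves (21).

The second property is the Landau–Zener formula [18] in its amplifying form [19]. For $w=\pm\nu t$ with $\nu>0$, as $t_1\to-\infty$ and $t_2\to+\infty$,

$$\chi(t_2,t_1)\to\chi_\infty,\qquad \cosh\chi_\infty=e^L,\qquad L=\frac{\pi b^2}{4\nu}. \tag{22}$$

To check the constant, take $w=\nu t$; the other sign follows by complex conjugation. One solution has $\psi_1=\mathcal D_\kappa(-e^{-i\pi/4}\sqrt\nu\,t)$, the parabolic cylinder function of order $\kappa=-iL/\pi$, and $\psi_2$ proportional to $\mathcal D_{\kappa-1}$. By the standard asymptotics [20], $|\psi_1|\to e^{-L/4}$ and $\psi_2\to0$ as $t\to-\infty$, while $|\psi_1|\to e^{3L/4}$ as $t\to+\infty$. Thus $|p|\to e^L$.

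The third property concerns the phase $\beta=\arg p$ of $M(T,0)$. Let the indices 1 and 2 refer to $M(t,0)$ and $M(T,t)$. Then $p=p_2p_1+q_2\bar q_1$, and variation of constants gives

$$\frac{\partial p}{\partial\lambda}=\frac iT\int_0^T(p_2p_1-q_2\bar q_1)\,dt.$$

Hence $\partial\beta/\partial\lambda$ is the time average of $\operatorname{Re}[(1-\zeta)/(1+\zeta)]$, where $\zeta=q_2\bar q_1/(p_2p_1)$. We have $|\zeta|\le\tanh\chi_*(t)$ with $\chi_*=\min(\chi_1,\chi_2)$. It follows that

$$\frac1T\int_0^Te^{-2\chi_*}dt\le\frac{\partial\beta}{\partial\lambda}\le\frac1T\int_0^Te^{2\chi_*}dt. \tag{23}$$

Now let one period of $u$ consist of a fixed number of linear pieces, with jumps allowed between them. On one piece, of duration $\theta T$ with fixed $\theta\in(0,1]$, let $-u$ sweep a window $I$ of width $W$. On the other pieces, let $-u$ stay outside $I$. The sweep rate is $\nu=W/(\theta T)$, so

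$$L=\theta E/W. \tag{24}$$

We let $\varepsilon=\max(b,\Omega)/W\to0$ and put $d=\varepsilon^{1/4}W$. Let $I^\circ$ consist of the points of $I$ at distance at least $d$ from its ends. The estimates below are uniform for $\Delta\in I^\circ$.

Apply (21) to the other pieces and to the two tails that complete the sweep to an infinite one. Then (22) gives $\chi(T,0)=\chi_\infty+O(b/d)$. Here $b/d\le\varepsilon^{3/4}$. Moreover, $\chi_\infty\ge\sqrt{2L}$ and $b/(d\sqrt L)=O(\varepsilon^{1/4})$. Hence

$$\chi(T,0)=\chi_\infty+o(\min(1,\chi_\infty)). \tag{25}$$

The times with $|w|<d$ form an interval $Z$ of length $o(T)$. For $t\notin Z$, one of $[0,t]$ and $[t,T]$ avoids $Z$, so $\chi_*=o(1)$ by (21). For $t\in Z$, we apply (21) where $|w|\ge2b$ and note that the remaining time is at most $4b/\nu$. This gives $\chi_*\le O(1)+8L/\pi$. By (23), $\partial\beta/\partial\lambda\ge1-o(1)$ for all $L$, and $\partial\beta/\partial\lambda=1+o(1)$ if $L$ is bounded.

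Since $D=\cosh\chi\cos\beta$, the oscillator is synchronized exactly when

$$\operatorname{dist}(\beta,\pi\mathbb Z)\le\arccos(1/\cosh\chi). \tag{26}$$

The right side is an increasing concave function of $\chi$ that vanishes at zero. By (22) and (25), it equals $(1+o(1))\pi P(L)/2$.

Suppose first that $L$ is bounded, with $L\to0$ allowed. Each advance of $\beta$ by $\pi$ takes an interval of detunings of length $(1+o(1))\Omega$. By (26), a fraction $(1+o(1))P(L)$ of it is synchronized. Therefore, for any subinterval $I'\subset I^\circ$ with $|I'|\gg\Omega$,

$$|S\cap I'|=(1+o(1))\,|I'|\,P(L). \tag{27}$$

Suppose next that $L\to\infty$. On the part of a beat interval lying in $I^\circ$, the phase $\beta$ stays within $o(1)$ of one point of $\pi/2+\pi\mathbb Z$. This part thus has length $o(\Omega)$. At most $W_+/\Omega$ beat intervals meet $I$, so $|I\setminus S|=o(W)$.

Every sequence of parameters has a subsequence of one of these two kinds. Hence $|S\cap I|\ge(1-o(1))WP(L)$, uniformly in $L$.

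We take $\theta=1$ and compare this with (20). There $W_+P(E/W_+)\le(1+4\varepsilon)WP(E/W)$, and the lower bound on $P$ gives $2b=O(\sqrt\varepsilon)\,WP(E/W)$. The two estimates therefore agree.

**Result 2.** *Let $I$ be a window of width $W$ centred at $\Delta_c$. As $\max(b,\Omega)/W\to0$, uniformly in $b/\Omega$,*

$$\sup_u|S\cap I|=(1+o(1))\,W\,\frac2\pi\arccos\exp\left(-\frac{\pi^2b^2}{2W\Omega}\right). \tag{28}$$

*The supremum is over all modulations of period $T=2\pi/\Omega$. It is attained asymptotically by the sawtooth $u(t)=-\Delta_c+W(t/T-1/2)$, $0\le t<T$.*

With $\sigma=2b$, this is formula (2). The jump of the sawtooth is inessential, because $|S\cap I|$ depends continuously on $u$ in $L^1(0,T)$. By (7), formula (28) also holds for the amplitude-phase equations (4) when $E+\sqrt{EW}\ll\gamma$. This condition does not require $\gamma\ll\Omega$, which was assumed in [2].

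For $\sigma^2\ll W\Omega$, the total bandwidth (28) is $\sigma\sqrt{W/\Omega}$. This is the value suggested by Parseval's identity and the flat spectrum of a chirp [21]. For comparison, the three ranges of [2] together cannot exceed $3\sigma$.

For $\sigma^2\gtrsim W\Omega$, the square-root law fails and the bandwidth saturates according to (28). Synchronizing 50%, 90% and 99% of a wide window requires $\sigma/\sqrt{W\Omega}$ of about 0.53, 1.23 and 1.83, respectively. No waveform achieves these fractions with a weaker signal.

## V. Control of the Distribution of the Ranges

It may be desirable to synchronize different parts of the frequency axis to different degrees. Let $\Omega\to0$ with $E>0$ fixed, so that $b\to0$, and let the waveform depend on $\Omega$ in any way. We call a measurable function $f:\mathbb R\to[0,1]$ the *profile* of this family if $|S\cap I|\to\int_If\,d\Delta$ for every bounded interval $I$. Let

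$$\Lambda(f)=-\ln\cos(\pi f/2)$$

be the inverse function of $P$. It is convex, and $\Lambda(1)=\infty$. We show that the only restriction on a profile is

$$\int_{-\infty}^{\infty}\Lambda(f(\Delta))\,d\Delta\le E. \tag{29}$$

For necessity, we localize the proof of (17). Take finitely many disjoint compact intervals $I_i$. Let $\mathcal J_i$ be the set of the $N_i$ beat intervals contained in $I_i$. By (6), $N_i\Omega\to|I_i|$, and different sets $\mathcal J_i$ are separated by at least $c_1/\Omega$ indices. Here and below, $c_1,c_2,c_3>0$ do not depend on $\Omega$, $H$ or $y$.

Cut the set of gap indices in the middle of each separation. This gives blocks $\mathcal N_i$, one around each $\mathcal J_i$. At every step of the procedure of Section III, split the measure $\mu$ according to the block of the gap that carries it. Add the masses belonging to $\mathcal N_i$ over all steps, and denote by $Q_i$ the limit of this sum along a common subsequence $l\to\infty$. These numbers do not depend on $y$, and $\sum Q_i\le Q=E/\Omega$.

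A point $\xi$ in a gap outside $\mathcal N_i$ is separated from $\mathcal J_i$ by at least $c_2/\Omega$ bands of $D_H$. Apply (18) to $D_H$, using $Q_H\le E/\Omega$. These bands then have total length at least $c_3/\Omega$. For the set $\mathcal J_i$, it follows that

$$\Theta(\xi)\le N_i\Omega^2/c_3^2=O(\Omega).$$

Use this estimate in (16) outside $\mathcal N_i$, and use (15) inside $\mathcal N_i$. In place of (17) we get, uniformly in $y$,

$$N_iR(h^*)\le Q_i+O(\Omega)Q=Q_i+O(1).$$

Repeating (18), we obtain

$$N_i\Omega\,\Lambda\Big(1-\frac1{N_i\Omega}\sum_{j\in\mathcal J_i}|B_j|\Big)\le\Omega Q_i+O(\Omega).$$

Since $|B_j|\le\Omega$, the argument of $\Lambda$ tends to the mean $f_i$ of $f$ over $I_i$. Summing over $i$ and letting $\Omega\to0$ gives $\sum|I_i|\Lambda(f_i)\le E$. Now let the $I_i$ approach the cells of finer and finer partitions of larger and larger intervals. Lebesgue's differentiation theorem and Fatou's lemma give (29).

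For sufficiency, first let $f$ take values $f_i\in(0,1)$ on finitely many disjoint compact intervals $I_i$, vanish elsewhere, and satisfy (29). Let $-u$ sweep each $I_i$ linearly during the fraction

$$\theta_i=|I_i|\,\Lambda(f_i)/E \tag{30}$$

of the period. By (29), $\sum\theta_i\le1$. For the remaining time, hold $-u$ at a fixed value outside these intervals.

By (24) and (27), the profile on $I_i$ is $P(\Lambda(f_i))=f_i$. On compact intervals that avoid the values of $-u$, estimates (21) and (23) give $\chi\to0$ and $\partial\beta/\partial\lambda\to1$. By (26), the profile vanishes there. Thus $f$ is attained.

A general $f$ satisfying (29) is a limit in $L^1_{\rm loc}$ of such step functions. To construct them, average $f$ over the cells of a fine partition of a large interval, shrink the cells slightly, and multiply the values by a factor slightly below 1. Jensen's inequality preserves (29). A diagonal choice of waveforms as $\Omega\to0$ then realizes $f$.

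**Result 3.** *A measurable function $f:\mathbb R\to[0,1]$ is the profile of some family of modulations if and only if it satisfies (29). Every such profile is produced by piecewise linear sweeps.*

By (7), the same holds for (4) if $\gamma/E\to\infty$. Formula (30) is the design rule: the time spent at each detuning should be proportional to $-\ln\cos(\pi f/2)$.

## VI. Conclusion

The synchronization bandwidth that a low-frequency drive can provide has been determined over all periodic waveforms. For the phase equation, the exact bounds (19) and (20) hold at any forcing strength, modulation depth and modulation frequency. In a wide window they reduce to the law (2), which a sawtooth modulation attains. The single condition (29) describes every distribution of the synchronization ranges that can be obtained by slow modulation. For the amplitude-phase equations, the same conclusions hold for the integer resonances (1), with the error (7).

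## References

[1] R. Adler, "A study of locking phenomena in oscillators," *Proc. IRE*, vol. 34, p. 351, 1946.

[2] A. Y. Nimets, K. Schuenemann, and D. M. Vavriv, "Controlling the oscillator frequency synchronization by a low-frequency drive," arXiv:1703.09786, 2017.

[3] S. Shapiro, "Josephson currents in superconducting tunneling: the effect of microwaves and other observations," *Phys. Rev. Lett.*, vol. 11, p. 80, 1963.

[4] A. Klimenko and O. Romaskevich, "Asymptotic properties of Arnold tongues and Josephson effect," *Mosc. Math. J.*, vol. 14, p. 367, 2014.

[5] V. M. Buchstaber, O. V. Karpov, and S. I. Tertychniy, "Rotation number quantization effect," *Theor. Math. Phys.*, vol. 162, p. 211, 2010.

[6] P. Gandhi, E. Knobloch, and C. Beaume, "Dynamics of phase slips in systems with time-periodic modulation," arXiv:1509.03582, 2015.

[7] M. Lucas, J. Newman, and A. Stefanovska, "Stabilization of dynamics of oscillatory systems by nonautonomous perturbation," *Phys. Rev. E*, vol. 97, 042209, 2018.

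[8] A. Glutsyuk, "On phase-lock area parquet in a special slow-fast limit of model of Josephson junction," arXiv:2607.26158, 2026.

[9] Z. Xu, U. Kuhl, and N. Noiray, "Dynamic synchronization of driven self-oscillators: modeling and experiment," arXiv:2601.02584, 2026.

[10] T. Harada, H.-A. Tanaka, M. J. Hankins, and I. Z. Kiss, "Optimal waveform for the entrainment of a weakly forced oscillator," *Phys. Rev. Lett.*, vol. 105, 088301, 2010.

[11] B. Hong and A. Hajimiri, "A general theory of injection locking and pulling in electrical oscillators, Part I," *IEEE J. Solid-State Circuits*, vol. 54, p. 2109, 2019.

[12] E. Korotyaev, "Inverse problem and estimates for periodic Zakharov–Shabat systems," *J. Reine Angew. Math.*, vol. 583, p. 87, 2005.

[13] E. Korotyaev and P. Kargaev, "Estimates for periodic Zakharov–Shabat operators," arXiv:0803.2200, 2008.

[14] Y. Last, "On the measure of gaps and spectra for discrete 1D Schrödinger operators," *Commun. Math. Phys.*, vol. 149, p. 347, 1992.

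[15] V. A. Marchenko and I. V. Ostrovskii, "A characterization of the spectrum of Hill's operator," *Math. USSR Sb.*, vol. 26, p. 493, 1975.

[16] T. V. Misyura, "Characterization of the spectra of the periodic and antiperiodic boundary value problems generated by the Dirac operator, I, II," *Teor. Funktsii Funktsional. Anal. i Prilozhen.*, vol. 30, 1978; vol. 31, 1979.

[17] R. P. Boas, *Entire Functions*. Academic Press, 1954.

[18] C. Zener, "Non-adiabatic crossing of energy levels," *Proc. R. Soc. Lond. A*, vol. 137, p. 696, 1932.

[19] M. N. Rosenbluth, "Parametric instabilities in inhomogeneous media," *Phys. Rev. Lett.*, vol. 29, p. 565, 1972.

[20] *NIST Digital Library of Mathematical Functions*, Sec. 12.9.

[21] M. R. Schroeder, "Synthesis of low-peak-factor signals and binary sequences with low autocorrelation," *IEEE Trans. Inf. Theory*, vol. 16, p. 85, 1970.
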